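# A short proof of the Fazly–Wei–Xu inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the pointwise inequality of Fazly, Wei and Xu for $\Delta^2u=|x|^au^p$, without assuming that $u$ is bounded. After multiplication by $u^{-2/(n-4)}$, the amount by which the inequality fails is a nonnegative subharmonic function that is integrable against $|x|^{-n}dx$ at infinity, so it vanishes. As complements, we extend the inequality to nonradial singular solutions and find the best constant in the power term when $a=0$.

## 1. Introduction

Throughout, $n\ge5$, $a\ge0$, $p>1$, and
$$
\alpha=\frac{2}{n-4},\qquad \beta=\sqrt{\frac{2}{p+1-\frac{8}{n(n-4)}}}.
$$

**Theorem 1.** *Let $p\ge\frac{n+4+a}{n-4}$, and let $u\in C^4(\mathbb R^n)$ be a positive solution of*
$$
\Delta^2u=|x|^au^p. \tag{1}
$$
*Then*
$$
-\Delta u\ \ge\ \beta\,|x|^{a/2}u^{(p+1)/2}+\frac{2}{n-4}\,\frac{|\nabla u|^2}{u}. \tag{2}
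$$

### Known results

Souplet [So] (for $a=0$) and Phan [Ph] proved that $-\Delta u\ge\sqrt{2/(p+1)}\,|x|^{a/2}u^{(p+1)/2}$.

Fazly, Wei and Xu [FWX] proved (2) for bounded solutions, under their standing assumption $p>\frac{n+4+2a}{n-4}$ and a further restriction $a\le\inf_kA_k$. Theorem 1 therefore contains their theorem. Their proof is an infinite iteration on the two coefficients. Each step uses a maximum principle that rests on elliptic estimates and Sobolev inequalities on spheres.

The simplest previous proof that I know is due to Ngô and Nguyen [NN1]. They removed the boundedness assumption and the restriction on $a$, and included $p=\frac{n+4+2a}{n-4}$. There are no positive entire solutions for smaller $p$ [NY], so their theorem and Theorem 1 cover the same solutions. We do not use this nonexistence result.

Ngô and Nguyen quote an integral representation of $u$ and deduce $-\Delta u\ge\alpha|\nabla u|^2/u$. A long computation with $\log u$ then gives a differential inequality. It contains a drift, a quadratic term of unfavourable sign, and a gradient term with the sign of $n-6$. They conclude by Bernstein's technique, using a further auxiliary function and, when $n=5$, a lower bound for $u$.

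### What is new

The main contribution is a simpler proof. Put
$$
Z=-\Delta u-\alpha\frac{|\nabla u|^2}{u},\qquad H=\beta|x|^{a/2}u^{(p+1)/2},
$$
so that (2) reads $Z\ge H$. We estimate the Laplacians of $u^{-\alpha}Z$ and $u^{-\alpha}H$ *separately*. Each estimate takes a few lines and leaves no drift or gradient term. Their sum shows that $u^{-\alpha}(H-Z)_+$ is subharmonic, and the monotonicity of spherical means finishes the proof.

There is no iteration, no elliptic estimate, no Bernstein argument and no special dimension. We also prove the integral representation, so only textbook facts about the Laplacian are assumed.

Several ingredients come from earlier work.

- The representation is known [CDM, NY].
- The inequality $Z\ge0$ appears in [LX], and Step 1 below is the argument of [NN1, Lemma 2.2].
- The completed square in Step 2 and a regularized form of the weight $u^{-\alpha}$ occur in [FWX]. Step 2 is a Euclidean form of the relation between scalar curvature and $Q$-curvature exploited in [GM].
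- The use of spherical means of a positive part follows [So].

**Section 2 is the complete proof of Theorem 1.** Sections 3 and 4 contain two further results that appear to be new. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

Write $f=|x|^au^p$. Let $\Gamma$ be the fundamental solution of $-\Delta$, a positive multiple of $|x|^{2-n}$. Since $n\ge5$, the convolution $\Gamma*\Gamma$ is finite away from $0$. By scaling and rotation invariance it equals $c|x|^{4-n}$ with $c>0$.

**Lemma.** $\displaystyle u(x)=c\int_{\mathbb R^n}|x-y|^{4-n}f(y)\,dy.$

*Proof.* We first note that $\int_{B_R}u=O(R^n)$. This is trivial for bounded $u$. In general, take an integer $m\ge\frac{4p}{p-1}$ and a point $z$ with $|z|\ge3$. Let $0\le\eta\le1$ be a translate of a fixed cutoff function, equal to $1$ on $B_1(z)$ and supported in $B_2(z)$. Then
$$
\int u^p\eta^m\le\int f\eta^m=\int u\,\Delta^2(\eta^m)\le C\int u\,\eta^{m-4}\le C\Big(\int u^p\eta^m\Big)^{1/p}.
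$$
So $\int_{B_1(z)}u$ is bounded independently of $z$, which gives the growth bound.

Let $v=-\Delta u$. Fix $x$, and let a bar denote the mean over $\partial B_r(x)$. For $h\in C^2$, Green's formula reads
$$
h(x)-\bar h(r)=\int_{B_r(x)}\big(\Gamma(x-y)-\Gamma(r)\big)(-\Delta h)(y)\,dy. \tag{3}
$$
Since $-\Delta v=f\ge0$, the mean $\bar v$ decreases to a limit $L\ge-\infty$. Also $(r^{n-1}\bar u')'=-r^{n-1}\bar v$. If $L>0$, then $\bar u$ becomes negative. If $L<0$, then $\bar u$ grows at least quadratically, contrary to the growth bound. Hence $L=0$, and (3) gives $v=\Gamma*f>0$ everywhere.

Thus $\bar u$ decreases to a limit $\ell\ge0$. By Jensen's inequality, $\bar f\ge\ell^p$ for large $r$. Since $\Gamma*f$ is finite, $\ell=0$. Now (3) gives $u=\Gamma*v=(\Gamma*\Gamma)*f$. ∎

Let $Z$ and $H$ be as above, and set
$$
S=u^{-\alpha}Z,\qquad T=u^{-\alpha}H,\qquad \kappa=\alpha\Big(1-\frac2n\Big),\qquad \mu=\frac{p+1}{2}-\alpha .
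$$
Both $\kappa$ and $\mu$ are positive. The definition of $\beta$ says that $\beta^{-2}=\kappa+\mu$, so
$$
uf=(\kappa+\mu)H^2. \tag{4}
$$

### Step 1: $Z\ge0$

Let $I_j(x)=c\int|x-y|^{j-n}f(y)\,dy$. The first and second derivatives of the kernel $|x|^{4-n}$ are locally integrable and decay faster than the kernel. We may therefore differentiate the Lemma twice under the integral sign:
$$
u=I_4,\qquad|\nabla u|\le(n-4)I_3,\qquad-\Delta u=2(n-4)I_2 .
$$
The Cauchy–Schwarz inequality $I_3^2\le I_2I_4$ gives $Z\ge0$.

### Step 2: $-u^{1+\alpha}\Delta S\ge uf-\kappa Z^2$

With $\phi=\phi(u)=u^{-\alpha}$ we have $S=\phi'|\nabla u|^2-\phi\,\Delta u$. By the product rule,
$$
\begin{aligned}
\Delta(\phi'|\nabla u|^2)&=2\phi'|D^2u|^2+4\phi''D^2u(\nabla u,\nabla u)+\phi'''|\nabla u|^4+E,\\
\Delta(\phi\,\Delta u)&=\phi f+\phi'(\Delta u)^2+E,
\end{aligned}
$$
where $E=2\phi'\,\nabla u\cdot\nabla\Delta u+\phi''|\nabla u|^2\Delta u$ in both lines. Put
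$$
G=\frac{|\nabla u|^2}{u},\qquad M=D^2u-(1+\alpha)\frac{\nabla u\otimes\nabla u}{u}.
$$
Subtracting the two lines and completing the square gives
$$
-u^{1+\alpha}\Delta S=uf+\alpha\Big[\,2|M|^2-(\Delta u)^2-\alpha(1+\alpha)G^2\Big].
$$
Since $1+2\alpha=\frac{n\alpha}{2}$, we have $\operatorname{tr}M=-(Z+\frac{n\alpha}{2}G)$. Because $|M|^2\ge\frac1n(\operatorname{tr}M)^2$, the bracket is at least
$$
\frac2n\Big(Z+\frac{n\alpha}{2}G\Big)^2-(Z+\alpha G)^2-\alpha(1+\alpha)G^2=-\Big(1-\frac2n\Big)Z^2 .
$$

### Step 3: $u^{1+\alpha}\Delta T\ge-\mu HZ$ wherever $T>0$

Write $T=\beta|x|^b\omega^s$, where $b=\frac a2$, $\omega=u^{1+\alpha}$ and $s=\frac{\mu}{1+\alpha}$. Then $\Delta\omega/\omega=-(1+\alpha)Z/u$. With $X=x/|x|^2$ and $Y=\nabla\omega/\omega$, we get
$$
\frac{\Delta T}{T}=-\mu\frac Zu+\Big[\,b(n-2+b)|X|^2+2bs\,X\cdot Y+s(s-1)|Y|^2\Big].
$$
If $a=0$, the terms containing $X$ are absent. The hypothesis on $p$ says that
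$$
(n-2)(s-1)=\tfrac12\big((n-4)p-n-4\big)\ge b .
$$
So the quadratic form in brackets has nonnegative diagonal entries, and its determinant $bs\,[(n-2)(s-1)-b]$ is nonnegative. Hence the bracket is nonnegative.

### Step 4: conclusion

Add Steps 2 and 3 and use (4). Wherever $T>0$,
$$
u^{1+\alpha}\Delta(T-S)\ \ge\ \kappa\,(H^2-Z^2)+\mu\,H(H-Z). \tag{5}
$$
On the open set $\{T>S\}$ we have $H>Z\ge0$ by Step 1. There (5) applies, and its right side is positive. Hence the continuous function $W=(T-S)_+$ is subharmonic in $\mathbb R^n$, since at its zeros the sub-mean value inequality is trivial. Also $W\le T$, by Step 1.

Let $k=p/\mu>1$. Then $W^k$ is subharmonic, and $W^k\le T^k=\beta^k|x|^{bk}u^p$. Moreover $bk\le a+4$, because
$$
2\mu(a+4)-ap=4\Big(p-\frac{a+4}{n-4}\Big)+a+4>0 .
$$
By the Lemma,
$$
\int_{|x|>1}\frac{W^k}{|x|^n}\,dx\ \le\ \beta^k\int_{|x|>1}|x|^{4-n}f\,dx<\infty. \tag{6}
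$$
The mean of $W^k$ over $\partial B_r(0)$ is nonnegative and nondecreasing in $r$. By (6) it is integrable against $dr/r$ on $(1,\infty)$, so it is identically zero. Thus $W\equiv0$, which is (2). ∎

## 3. Complement: singular solutions

In [NN2], inequality (2) is proved for *radial* solutions in $\mathbb R^n\setminus\{0\}$, and the general nonradial case is left open. The proof above settles it.

We quote one fact. If $p>\frac{n+a}{n-4}$, every positive $C^4$ solution of (1) in $\mathbb R^n\setminus\{0\}$ satisfies the formula of the Lemma for $x\ne0$. See [NN2, (2.11)], which follows [CDM, NY].

**Theorem 2.** *If $p\ge\frac{n+4+a}{n-4}$, then (2) holds in $\mathbb R^n\setminus\{0\}$ for every positive solution $u\in C^4(\mathbb R^n\setminus\{0\})$ of (1).*

*Proof.* The representation gives $\int(1+|x|)^{4-n}f<\infty$. As in Section 2, $W$ is subharmonic in $\mathbb R^n\setminus\{0\}$ and satisfies (6). Its mean over $\partial B_r(0)$ is therefore a convex function $\psi(t)\ge0$ of $t=r^{2-n}$, and $\liminf_{t\to0}\psi(t)=0$.

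We have $(n-2+b)k\ge n+a$, since this is equivalent to $(n-4)p\ge(n+a)(1-2\alpha)$. For $r\le1$, Jensen's inequality then gives
$$
\big(\psi(t)/t\big)^k\le\beta^k\,r^{(n-2+b)k-a}\bar f(r)\le\beta^k\,r^n\bar f(r).
$$
Since $f\in L^1(B_1)$, it follows that $\liminf_{t\to\infty}\psi(t)/t=0$. Convexity gives $\psi(t)\le\psi(t_1)+t\,\psi(t_2)/t_2$ for $t_1<t<t_2$. Hence $\psi\equiv0$. ∎

## 4. Complement: the best constant

Fazly, Wei and Xu asked for the best constants in (2). The sharpness of $\alpha$ is studied in [NN1]. That paper also observes that $\beta$ is sharp for $a=0$ and $p=\frac{n+4}{n-4}$, and gives an upper bound for the best $\beta$ in the supercritical case.

For $p\ge\frac{n+4}{n-4}$ there is a positive radial solution $U\in C^4(\mathbb R^n)$ of $\Delta^2U=U^p$ with $U(0)=1$. At the critical exponent it is a dilation of $(1+|x|^2)^{-(n-4)/2}$. For larger $p$ it was constructed by Gazzola and Grunau [GG]. Put $\gamma=-\Delta U(0)$, which is positive by the Lemma.

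**Theorem 3.** *Under the hypotheses of Theorem 1, inequality (2) holds with $\gamma$ in place of $\beta$. For $a=0$, no larger constant can replace $\beta$. Moreover $\gamma\ge\beta$, and $\gamma>\beta$ if $p>\frac{n+4}{n-4}$.*

*Proof.* By continuity it suffices to prove the inequality at a point $x_0\neq0$. We remove the gradient at $x_0$ by a Möbius map and then compare spherical means with $U$. (The Kelvin invariance of (2) was noted in [NN1].)

**The Möbius map.** Put
$$
e=\frac{\nabla u(x_0)}{(n-4)u(x_0)},\qquad \rho(y)=\big(1+2e\cdot y+|e|^2|y|^2\big)^{1/2},\qquad \Psi(y)=x_0+\frac{y+|y|^2e}{\rho(y)^2},
$$
and let $w=\rho^{4-n}\,u\circ\Psi$. Then $w(0)=u(x_0)$, and expansion to second order gives
$$
\Delta w(0)=\big(\Delta u+4e\cdot\nabla u-2(n-4)|e|^2u\big)(x_0)=-Z(x_0).
$$
The map $\Psi-x_0$ is translation by $e$ conjugated by inversion. Hence $|\Psi(y)-\Psi(z)|=|y-z|/(\rho(y)\rho(z))$, and $\Psi$ has Jacobian $\rho^{-2n}$. Changing variables in the Lemma gives $w=\Gamma*\Gamma*F$, where
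$$
F=Kw^p,\qquad K=\rho^{\tau}\,(\rho|\Psi|)^a,\qquad\tau=(n-4)p-n-4-a\ge0 .
$$

**Spherical means.** Bars now denote means over $\partial B_r(0)$. Each of $\rho$ and $\rho|\Psi|$ is either constant or a multiple of the distance to a point. So their $(2-n)$-th powers are superharmonic.

Since $\tau+a<(n-2)(p-1)$, Hölder's inequality gives $\overline{K^{-1/(p-1)}}\le K_0^{-1/(p-1)}$, where $K_0=K(0)=|x_0|^a$. Applying Hölder's inequality again, to $w=F^{1/p}K^{-1/p}$, we obtain
$$
\bar F\ge K_0\,\bar w^{\,p}.
$$

Let $Jh(r)=\frac1{n-2}\int_0^rt\big(1-(t/r)^{n-2}\big)h(t)\,dt$. The mean of $\Gamma(\cdot-z)$ over $\partial B_r(0)$ is $\min\{\Gamma(z),\Gamma(r)\}$. Therefore $\overline{\Gamma*g}=(\Gamma*g)(0)-J\bar g$ whenever $g\ge0$ and $(\Gamma*g)(0)<\infty$.

Apply this to $g=F$ and to $g=\Gamma*F$, noting that $\Gamma*F=-\Delta w$ near $0$. We find that $\bar w$ is continuous, that $\bar w\le w(0)$, and that
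$$
\bar w=w(0)-\frac{Z(x_0)}{2n}r^2+J^2\bar F .
$$

**Comparison.** Let $V(y)=w(0)U(\lambda y)$ with $\lambda^4=K_0w(0)^{p-1}$. Then $\Delta^2V=K_0V^p$ and
$$
-\Delta V(0)=\gamma|x_0|^{a/2}u(x_0)^{(p+1)/2}.
$$
Suppose that $\delta=-\Delta V(0)-Z(x_0)$ is positive. Subtracting the corresponding formula for $V$, which follows from (3), gives
$$
\bar w-V\ \ge\ \frac{\delta}{2n}r^2+K_0\,J^2\big(\bar w^{\,p}-V^p\big).
$$
The last term is $O(r^4)$, so $\bar w-V>0$ for small $r>0$. Since $J$ has a nonnegative kernel, $\bar w-V$ can have no first positive zero. Thus $\bar w\ge\delta r^2/(2n)$ for all $r$, contradicting $\bar w\le w(0)$. This proves (2) with $\gamma$ in place of $\beta$.

**Sharpness.** For $a=0$ and $u=U$, equality holds at the origin. So $\gamma$ is optimal, and $\gamma\ge\beta$ by Theorem 1.

Suppose $\gamma=\beta$. For $u=U$, the function $T-S\le0$ then vanishes at $0$. By (5) and the strong maximum principle, $T\equiv S$. This forces equality in Step 3, that is, $s(s-1)|Y|^2\equiv0$. Since $U$ is not constant, $s=1$, which means $p=\frac{n+4}{n-4}$. ∎
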